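\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{Optimal generation of atomic entangled states in a lossy bi-mode cavity via adiabatic passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest probability with which two atoms in a cavity can be
brought into a given entangled state without spontaneous emission or cavity
decay. The result is exact at every cooperativity and covers arbitrary level
schemes, local controls, detunings and photon numbers. For a maximally entangled
state of dimension $d$ the probability is $d\eta/(d-1+\eta)$, where $\eta$ is an
explicit function of the two cooperativities. We give closed-form pulses for
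fractional stimulated Raman adiabatic passage (f-STIRAP) in a bi-mode cavity that
approach this value as the inverse square of their duration. We also find the
optimal probability of converting any pure two-atom state into any other.
\end{abstract}

\maketitle

\section{Introduction}

Entangled pairs are consumed in teleportation and key distribution, and pairs of
dimension higher than two offer more capacity and more tolerance to noise
\cite{bennett,erhard}. Cavity QED is a natural setting in which to make them,
since two atoms can exchange photons through a common mode \cite{pellizzari}.
The exchange competes with spontaneous emission and cavity decay, and the outcome
is governed by the cooperativity $C=g^{2}/(\kappa\gamma)$.

Stimulated Raman adiabatic passage (STIRAP) and its fractional version
\cite{rmp,fstirap} are widely used to reduce both losses. Chen \textit{et al.}
\cite{chen} applied them to two $^{87}$Rb atoms in a bi-mode cavity. They obtained
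two-qubit and two-qutrit entangled states and assessed the schemes by simulating
a non-Hermitian Hamiltonian. Dispersive schemes \cite{shi} and shortcuts to
adiabaticity \cite{lu,peng} have since been proposed for such states. The known
limits apply to particular protocols. S{\o}rensen and M{\o}lmer \cite{sm} derived
an error of order $C^{-1/2}$ for one setup and expected it to be characteristic
of controlled interactions. Goto and Ichimura \cite{goto08} bounded the success
probability of cavity-mediated transfer by $\exp(-2\sqrt{2/C})$, in the present
notation, assuming adiabatic evolution and weak driving. Speed and pulse shapes
were studied further in Refs.~\cite{suenaga,wang}. Sharp limits are also known for
photon generation and passive scattering by one emitter \cite{goto19,budget}. For
atoms that interact directly, protocol-independent bounds have been obtained from
the rate of change of the largest Schmidt coefficient
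\cite{wesenberg,doultsinos,norrell}. That argument does not carry over as it
stands to a cavity, whose photons belong to neither atom. Finally, dissipative
and measurement-based schemes \cite{sm,kastoryano,shao} can improve on the
$C^{-1/2}$ scaling by making use of decay events.

In this paper we solve the optimization problem for evolution without decay
events, which is the quantity evaluated in Refs.~\cite{chen,goto08,suenaga}. We
construct pulses for the bi-mode cavity and compute their performance exactly. We
then prove that no protocol with the same cooperativities exceeds their limiting
performance, whatever the number of levels, modes or photons. The proof rests on a
family of entanglement monotones for the atoms together with the field. Compared
with any scheme based on a complete transfer in the model of Ref.~\cite{chen}, the
two-qubit loss is about halved at large $C$. In every dimension the loss stays
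below that of a single complete transfer.

\section{The fundamental model}

We begin with the system of Ref.~\cite{chen}. Atom $A$ has ground states
$\ket{g_a}$, $\ket{g_L}$, $\ket{g_R}$ and an excited state $\ket{e_0}$. Atom $B$
has ground states $\ket{g_0}$, $\ket{g_L}$, $\ket{g_R}$ and excited states
$\ket{e_L}$, $\ket{e_R}$. With two cavity modes $a_L$, $a_R$ and two lasers
($\hbar=1$),
\begin{align}
H_0={}&g_A\big(a_R\ket{e_0}_A\!\bra{g_R}+a_L\ket{e_0}_A\!\bra{g_L}\big)
+\Omega_A(t)\ket{e_0}_A\!\bra{g_a}\nonumber\\
&+g_B\big(a_R\ket{e_L}_B\!\bra{g_0}+a_L\ket{e_R}_B\!\bra{g_0}\big)
+\Omega_B(t)\big(\ket{e_L}_B\!\bra{g_L}+\ket{e_R}_B\!\bra{g_R}\big)+\mathrm{H.c.}
\label{H0}
\end{align}
As long as no decay event (quantum jump) occurs, the state evolves under
\cite{plenio}
\begin{equation}
H_{nh}=H_0-i\kappa(a_L^\dagger a_L+a_R^\dagger a_R)
-i\gamma\big(\ket{e_0}_A\!\bra{e_0}+\ket{e_L}_B\!\bra{e_L}+\ket{e_R}_B\!\bra{e_R}\big),
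\label{Hnh}
\end{equation}
where $\kappa$ and $\gamma$ are amplitude decay rates. We put
$\tilde g_A=\sqrt2\,g_A$ and define the cooperativities
$C_A=\tilde g_A^2/(\kappa\gamma)$ and $C_B=g_B^2/(\kappa\gamma)$.

We compare this system with a much larger class. Let each atom have any finite
number of levels, let the cavity have any finite number of modes, and let
\begin{equation}
H_{nh}=\sum_{j=A,B}\big[h_j(t)-i\Gamma_j\big]
+\sum_{m,n}\Delta_{mn}(t)a_m^\dagger a_n-i\sum_m\kappa_m a_m^\dagger a_m
+\sum_{j,m}\big[a_m^\dagger G_{jm}(t)+\mathrm{H.c.}\big].
\label{Hgen}
\end{equation}
The operators $h_j=h_j^\dagger$, $\Gamma_j\geq0$ and $G_{jm}$ act on atom $j$, the
matrix $\Delta$ is Hermitian, and $\kappa_m>0$. The controls are bounded and
piecewise continuous, except that $h_j$ need only be integrable. The one physical
restriction is
\begin{equation}
\sum_m G_{jm}^\dagger(t)G_{jm}(t)/\kappa_m\leq C_j\Gamma_j\qquad(j=A,B),
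\label{coop}
\end{equation}
with $0<C_j<\infty$. It says that no state of atom $j$ has a cooperativity above
$C_j$, and Eq.~(\ref{Hnh}) satisfies it with equality. Laser fields of any
strength and detuning are contained in $h_j$. There is no restriction on the
number of photons.

A \emph{protocol} starts from a normalized atomic state $\ket\chi$ and the cavity
vacuum $\ket0$, and evolves under Eq.~(\ref{Hgen}) for a finite time. It may be
interrupted finitely often by instantaneous unitaries or finite-outcome
measurements on either atom, and later controls may depend on the outcomes. Each
record $s$ of outcomes leaves an unnormalized state $\ket{\psi_s}$. For a
normalized target $\ket\Phi$, the \emph{no-jump fidelity} is
\begin{equation}
F=\sum_s|\ip{\Phi,0}{\psi_s}|^2 .
\end{equation}
The \emph{success probability} $P$ is the same sum restricted to records for
which the vacuum component of $\ket{\psi_s}$ is exactly proportional to $\ket\Phi$.

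We call the squared Schmidt coefficients of a vector its \emph{weights}, and write
$S_k$ for the sum of the $k$ largest, with $S_0=0$. The nonzero weights of
$\ket\Phi$ are $\mu_1\geq\dots\geq\mu_d$. Define
\begin{equation}
\eta=\frac{\sqrt{(1+C_A)(1+C_B)}-\sqrt{1+C_A+C_B}}
{\sqrt{(1+C_A)(1+C_B)}+\sqrt{1+C_A+C_B}} .
\label{eta}
\end{equation}

\medskip
\noindent\textbf{Theorem.} \textit{The supremum of $P$ over all systems and
protocols obeying Eq.~(\ref{coop}) is}
\begin{equation}
P_{\max}(\chi\to\Phi)=\min_{k\geq0}\frac{1-(1-\eta)S_k(\chi)}{1-(1-\eta)S_k(\Phi)} .
\label{conv}
\end{equation}
\textit{For a product initial state, the suprema of $P$ and $F$ are}
\begin{equation}
P_{\max}=\frac{\eta}{1-(1-\eta)\mu_1},\qquad F_{\max}=1-(1-\eta)(1-\mu_1),
\label{gen}
\end{equation}
\textit{and both are approached without measurements.}
\medskip

For a maximally entangled target $\mu_1=1/d$, so
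$P_{\max}=d\eta/(d-1+\eta)>\eta$. At large cooperativities
$1-\eta\simeq2(C_A^{-1}+C_B^{-1})^{1/2}$. For a Bell state and $C_A=C_B=C$ one
finds $1-P_{\max}=\sqrt{1+2C}/(1+C)$, which is an exact and protocol-independent
form of the $C^{-1/2}$ law. As $\eta\to0$, Eq.~(\ref{conv}) reduces to Vidal's
formula for local operations and classical communication \cite{vidal}.
Sections III and IV show that these values can be approached, and Sec.~V shows
that they cannot be exceeded.

\section{Generation of two-qubit and two-qutrit entangled states via f-STIRAP}

We label the states of Eq.~(\ref{Hnh}) as $\ket{A,B,n_R,n_L}$. The dynamics leaves
invariant the span of
\begin{gather}
\ket1=\ket{g_a,g_0,0,0},\qquad \ket2=\ket{e_0,g_0,0,0},\qquad
\ket3=\frac{\ket{g_L,g_0,0,1}+\ket{g_R,g_0,1,0}}{\sqrt2},\nonumber\\
\ket4=\frac{\ket{g_L,e_R,0,0}+\ket{g_R,e_L,0,0}}{\sqrt2},\qquad
\ket5=\frac{\ket{g_L,g_R,0,0}+\ket{g_R,g_L,0,0}}{\sqrt2}.
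\end{gather}
For real pulses and
$\ket\psi=c_1\ket1-ic_2\ket2-c_3\ket3+ic_4\ket4+c_5\ket5$, the equations of motion
are
\begin{gather}
\dot c_1=-\Omega_Ac_2,\qquad
\dot c_2=\Omega_Ac_1-\tilde g_Ac_3-\gamma c_2,\qquad
\dot c_3=\tilde g_Ac_2-g_Bc_4-\kappa c_3,\nonumber\\
\dot c_4=g_Bc_3-\Omega_Bc_5-\gamma c_4,\qquad \dot c_5=\Omega_Bc_4 .
\label{eom}
\end{gather}

Suppose the system starts in $\ket1$. We prescribe one amplitude and solve for the
pulses, as is done for photon emission and storage in
Refs.~\cite{vasilev,gorshkov}. Choose a rate $\nu>0$, put $\beta=\gamma+\nu$, and
let $f(t)=f_0\sin^3(\pi t/T)$ on $[0,T]$. Set
\begin{gather}
c_4=f,\qquad c_3=\frac{\dot f+\beta f}{g_B},\qquad
c_2=\frac{\ddot f+(\beta+\kappa)\dot f+(\beta\kappa+g_B^2)f}{\tilde g_Ag_B},\qquad
c_5=\Big(2\nu\int_0^tf^2dt'\Big)^{1/2},\nonumber\\
c_1=\Big(1-\sum_{n=2}^5c_n^2-2\int_0^t\big[\gamma c_2^2+\kappa c_3^2+\gamma c_4^2\big]dt'\Big)^{1/2},
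\label{amps}
\end{gather}
and apply the pulses
\begin{equation}
\Omega_A=\frac{\dot c_2+\gamma c_2+\tilde g_Ac_3}{c_1},\qquad
\Omega_B=\frac{\nu f}{c_5}.
\label{pulses}
\end{equation}
The last four of Eqs.~(\ref{eom}) hold by substitution, and the first follows by
differentiating $c_1^2$. This is an exact solution provided that $c_1^2$ stays
positive, which we check below.

For slow pulses $\Omega_A/\Omega_B$ is, to leading order, proportional to
$c_5/c_1$. It grows from zero to a finite value, which is the sequence of
f-STIRAP. The pulse $\Omega_B$ begins with the integrable spike
$\sqrt{7\nu/(2t)}$. Since the evolution is a contraction, cutting off a part
$\delta\Omega_B$ changes the final state by at most
$\int|\delta\Omega_B|(c_4^2+c_5^2)^{1/2}dt$. This tends to zero as the cutoff is
raised, so bounded pulses come arbitrarily close.

At $t=T$ the amplitudes $c_2$, $c_3$, $c_4$ vanish. The final state is therefore
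\begin{equation}
\ket{\psi(T)}=\sqrt{1-W/\eta_T}\,\ket1+\sqrt W\,\ket5,\qquad W=\tfrac58\nu f_0^2T,
\label{final}
\end{equation}
where
$\eta_T^{-1}=1+\int(\gamma c_2^2+\kappa c_3^2+\gamma f^2)dt\big/\big(\nu\int f^2dt\big)$.
We integrate by parts and use $\int\dot f^2=\frac95(\pi/T)^2\int f^2$ and
$\int\ddot f^2=9(\pi/T)^4\int f^2$. With $z=\nu/\gamma$ this gives
\begin{equation}
\frac1{\eta_T}=\frac{(z+1+C_B)\,[(1+C_A)z+1+C_A+C_B]}{C_AC_Bz}
+\frac{9\pi^2}{5T^2}\,\frac{\kappa\tilde g_A^2+\gamma(\beta^2+\kappa^2-2g_B^2)}{\nu\tilde g_A^2g_B^2}
+\frac{9\pi^4\gamma}{\nu\tilde g_A^2g_B^2T^4}.
\label{etaT}
\end{equation}
The first term is smallest at
\begin{equation}
\nu=\gamma\sqrt{\frac{(1+C_B)(1+C_A+C_B)}{1+C_A}},
\label{nu}
\end{equation}
where it equals $1/\eta$. We use this $\nu$ from now on, so that
$\eta_T=\eta+O(T^{-2})$.

To check positivity, note that $c_5$ and the integral in $c_1^2$ are nondecreasing.
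Hence
\begin{equation}
c_1(t)^2\geq c_1(T)^2-\big[c_2(t)^2+c_3(t)^2+c_4(t)^2\big].
\label{pos}
\end{equation}
For bounded $W$ we have $f_0^2=O(1/T)$, so the bracket is $O(1/T)$ uniformly in
$t$. The pulses thus exist for all large $T$ whenever $c_1(T)^2$ is kept above a
positive constant.

The two-qutrit state of Ref.~\cite{chen} is
$(\ket{g_a,g_0}+\ket{g_L,g_R}+\ket{g_R,g_L})/\sqrt3$. Equation (\ref{final})
produces it exactly when $W=2P/3$ and $1-W/\eta_T=P/3$, that is, with probability
\begin{equation}
P=\frac{3\eta_T}{2+\eta_T}.
\label{P3}
\end{equation}
Only the two lasers of Eq.~(\ref{H0}) are used.

For two qubits we stop the passage halfway, at $W=1-W/\eta_T=P/2$, so that
\begin{equation}
P=\frac{2\eta_T}{1+\eta_T}.
\label{P2}
\end{equation}
With $\ket\pm=(\ket{g_L}\pm\ket{g_R})/\sqrt2$, we then measure atom $A$ with the
operators $M_\pm=\ket{g_a}\!\bra{g_a}/\sqrt2+\ket\pm\!\bra\pm$. The two outcomes
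leave $\frac12\sqrt P\,(\ket{g_a,g_0}\pm\ket{\pm,\pm})$. Both are maximally
entangled qubit pairs, and local unitaries turn either into the desired Bell state.
A version without the measurement is given in Sec.~IV.

As an example, take the parameters of Ref.~\cite{chen}, $g_A=g_B=g$ and
$\kappa=\gamma=0.005g$, and choose $T=20/g$. The formulas above give
$\nu\simeq1.225g$. The bounds $|\dot f|\leq(2/\sqrt3)(\pi/T)f_0$ and
$|\ddot f|\leq3(\pi/T)^2f_0$ keep the bracket in Eq.~(\ref{pos}) below $0.17$,
while $c_1(T)^2>0.33$, so the pulses exist. For two qutrits
$1-P=8.25\times10^{-3}$, against the limit $8.15\times10^{-3}$ of
Eq.~(\ref{gen}). For two qubits $1-P=6.20\times10^{-3}$, against the limit
$6.12\times10^{-3}$. The two-qubit scheme of Ref.~\cite{chen} instead transfers the
whole population to $\ket5$. We show in Sec.~V that this loses at least
$1-\eta=12.17\times10^{-3}$ for any pulse shapes.

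\section{Generation of an arbitrary entangled state via successive passages}

Now let each atom have further ground states that are coupled to neither the
lasers nor the cavity. Local unitaries can move one Schmidt term to
$\ket{g_a,g_0}$ and store all the others in these levels. A passage then removes
a weight $W/\eta_T$ from the chosen term, creates two new terms of weight $W/2$,
and leaves the rest unchanged. If only the mode $a_L$ is present, with couplings
$\tilde g_A$ and $g_B$, then Eqs.~(\ref{eom}) and the cooperativities are the same,
but a passage creates one new term of weight $W$. Successive passages act like the
time bins of a photonic qudit \cite{zheng}.

Starting from a product state, we make $d-1$ single-mode passages out of the first
term, creating the weights $P\mu_2,\dots,P\mu_d$. The weight left behind equals
$P\mu_1$ if
\begin{equation}
P=\big[\mu_1+(1-\mu_1)/\eta_T\big]^{-1}.
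\end{equation}
This remainder is bounded away from zero, so all the pulses exist for large $T$.
Local unitaries then give $\sqrt P\ket\Phi$, and $P\to P_{\max}$. For a maximally
entangled state of odd dimension, $(d-1)/2$ bi-mode passages do the same.

To optimize the fidelity instead, put $F_T=\mu_1+\eta_T(1-\mu_1)$ and create the
weights $\eta_T^2\mu_k/F_T$ for $k\geq2$. The weight $\mu_1/F_T$ remains in the
first term. The overlap with $\ket\Phi$ is then $\sqrt{F_T}$, and $F_T\to F_{\max}$.

Finally, let $\ket\chi$ be arbitrary, with weights
$\lambda_1\geq\lambda_2\geq\cdots$. Fix $0<\eta'<\eta$, and let $P$ be the
right-hand side of Eq.~(\ref{conv}) with $\eta'$ in place of $\eta$. Then
$\eta'<P\leq1$, so $x=(1-P)/(1-\eta')$ lies in $[0,1)$. The definition of $P$ gives
\begin{equation}
S_l(\chi)-x\leq P\,S_l(\Phi)\qquad\text{for all }l .
\label{Sl}
\end{equation}
Choose $\lambda_*>0$ with $\sum_i\max(\lambda_i-\lambda_*,0)=x$, and let $n$ be the
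number of weights above $\lambda_*$. We lower these weights to $\lambda_*$ by
finitely many passages, each so small that its new weights are at most $P\mu_d$.
For large $T$ we have $\eta_T\geq\eta'$, and a local filter on the new terms
reduces the efficiency to exactly $\eta'$. The resulting vector $\ket{\chi'}$ has
squared norm $1-x+\eta'x=P$.

For $l\geq n$, the $l$ largest old weights now sum to $S_l(\chi)-x$, which is at
most $PS_l(\Phi)$ by Eq.~(\ref{Sl}). For $l<n$ they sum to
$l\lambda_*\leq(l/n)PS_n(\Phi)\leq PS_l(\Phi)$. For $k\leq d$, the $k$ largest
weights of $\ket{\chi'}$ consist of some number $l$ of old ones and $k-l$ new ones.
Therefore
\begin{equation}
S_k(\chi')\leq PS_l(\Phi)+(k-l)P\mu_d\leq PS_k(\Phi).
\end{equation}
For $k>d$ the inequality $S_k(\chi')\leq PS_k(\Phi)=P$ is trivial. Nielsen's
theorem \cite{nielsen} states that a normalized state $\ket\zeta$ can be converted
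into $\ket\Phi$ with certainty, by local measurements and conditional unitaries, if
and only if $S_k(\zeta)\leq S_k(\Phi)$ for all $k$. We therefore obtain $\ket\Phi$
with probability $P$. Letting $\eta'\to\eta$ approaches Eq.~(\ref{conv}).

\section{Optimality of the schemes}

We now prove the upper bounds for the general Hamiltonian (\ref{Hgen}). The idea
is to give each atom a private copy of the cavity. We then measure how far the true
state is from the states that have low Schmidt rank between the two enlarged atoms.

\emph{Constants.} Let $\Sigma=2+C_A+C_B$ and
\begin{equation}
p=\frac{\Sigma}{C_A+\eta C_B}>1,\qquad q=\frac{\Sigma}{C_B+\eta C_A}>1 .
\end{equation}
Equation (\ref{eta}) implies $C_AC_B(\eta+\eta^{-1})=\Sigma^2-C_A^2-C_B^2$, and
hence $pq=1/\eta$. It follows that $C_Ap+C_B/q=C_A/p+C_Bq=\Sigma$. Adding these two
relations gives
\begin{equation}
w_A+w_B=1,\qquad w_A=\frac{C_A(p-1)^2}{4p},\qquad w_B=\frac{C_B(q-1)^2}{4q}.
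\label{w}
\end{equation}
We also define
\begin{equation}
\xi=\frac{\eta}{1-\eta}=\frac1{pq-1},\qquad x_A=\sqrt{\xi(q-1)},\qquad
x_B=\sqrt{\xi(p-1)} .
\end{equation}
These satisfy $X\equiv x_A^2+x_B^2=1-\xi(p-1)(q-1)<1$.

\emph{The monotones.} Introduce two copies $b_{Am}$, $b_{Bm}$ of the cavity modes.
Side $j$ consists of atom $j$ and the modes $b_{jm}$. Let $\J$ be the linear map
from the two sides to the physical system that is the identity on the atoms, sends
the vacuum to the vacuum, and obeys the first of the relations
\begin{equation}
\J b_{jm}^\dagger=x_ja_m^\dagger\J,\qquad a_m\J=\J(x_Ab_{Am}+x_Bb_{Bm}),\qquad
a_m^\dagger a_n\J=\J\sum_jb_{jm}^\dagger b_{jn}.
\label{J}
\end{equation}
The other two follow from it. The map $\J$ is the second quantization of a
one-photon map of norm $\sqrt X$. It therefore conserves the total photon number,
has norm $X^{N/2}$ on the $N$-photon subspace, and is a contraction. For $k\geq0$
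define
\begin{equation}
V_k(\psi)=\min_{\mathrm{rank}\,\phi\leq k}\Big(\|\psi-\J\phi\|^2+\xi\|\phi\|^2\Big),
\label{V}
\end{equation}
where the rank is the Schmidt rank between the two sides. The minimum exists. The
function is continuous, convex and coercive in $\phi$, and the constraint set is
weakly closed, being defined by the vanishing of all minors of order $k+1$.
Moreover $\sqrt{V_k}$ is Lipschitz in $\psi$ with constant one.

Let $\psi_0$ and $\phi_0$ be the zero-photon components of $\psi$ and $\phi$. The
rank of $\phi_0$ is at most $k$, and the expression in Eq.~(\ref{V}) is at least
$\|\psi_0-\phi_0\|^2+\xi\|\phi_0\|^2$. The latter is smallest when $\phi_0$ is
$(1+\xi)^{-1}$ times the $k$ leading Schmidt terms of $\psi_0$. Thus
\begin{equation}
V_k(\psi)\geq\|\psi_0\|^2-(1-\eta)S_k(\psi_0),
\label{vac}
\end{equation}
with equality when the cavity is empty.

Let $\{M_s\}$ be a measurement on one atom, with $\sum_sM_s^\dagger M_s=1$. Each
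$M_s$ commutes with $\J$ and does not raise the rank. If $\phi$ is a minimizer for
$\psi$, we may use $M_s\phi$ as a trial vector for $M_s\psi$, which gives
\begin{equation}
\sum_sV_k(M_s\psi)\leq V_k(\psi).
\label{meas}
\end{equation}

It remains to show that $V_k$ does not increase under Eq.~(\ref{Hgen}). We may take
$h_j$ bounded and piecewise continuous. The integrable case follows by
approximation, since changing $h_j$ by $\delta h_j$ changes a normalized initial
state's evolution by at most $\int\|\delta h_j\|dt$. The only terms that change the
photon number $N$ do so by one and have norm $O(\sqrt{N+1})$. The Dyson series in
these terms therefore converges, and $\psi(t)$ has finite moments of $N$ of all
orders.

\emph{Structure of a minimizer.} Fix a time, let $\phi$ be a minimizer, and put
\begin{equation}
r=\psi-\J\phi,\qquad R=\J^\dagger r,\qquad Z=R-\xi\phi .
\end{equation}
Let $\Pi_j$ be the projector onto the span of the Schmidt vectors of $\phi$ on side
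$j$. If $O$ is bounded and acts on one side, then $\phi+\epsilon O\phi$ is
admissible for all complex $\epsilon$. Stationarity gives $\ip{Z}{O\phi}=0$. For
$O$ on side $A$ the vectors $O\phi$ span the range of $\Pi_B$, and conversely.
Hence
\begin{equation}
\Pi_AZ=\Pi_BZ=0,\qquad \Pi_AR=\Pi_BR=\xi\phi .
\label{stat}
\end{equation}
Because $X<1$, the vector $R$ has finite photon-number moments of all orders. The
photon number of each side commutes with the projector of the other side, so
Eq.~(\ref{stat}) gives the same property to $\phi$, and hence to $Z$ and $r$. All
the expressions below are therefore well defined, and $\ip{Z}{O\phi}=0$ also holds
for the unbounded one-sided operators that appear.

We collect the mode index into columns
\begin{equation}
\mathbf a=(\sqrt{\kappa_m}\,a_m)_m,\qquad \mathbf b_j=(\sqrt{\kappa_m}\,b_{jm})_m,\qquad
\mathbf L_j=\big(G_{jm}/\sqrt{\kappa_mC_j}\big)_m .
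\end{equation}
Norms and inner products of columns include a sum over $m$. Equation (\ref{coop})
becomes $\mathbf L_j^\dagger\mathbf L_j\leq\Gamma_j$. Define
\begin{equation}
Y=\J^\dagger\mathbf a\,r,\qquad U=(x_A\mathbf b_A+x_B\mathbf b_B)\phi ,
\end{equation}
so that $\mathbf a\J\phi=\J U$. The adjoint of the first of Eqs.~(\ref{J}) gives
$\mathbf b_jR=x_jY$. Applying $\Pi_B$ for $j=A$ and $\Pi_A$ for $j=B$, we find
$\xi\mathbf b_A\phi=x_A\Pi_BY$ and $\xi\mathbf b_B\phi=x_B\Pi_AY$. Consequently
\begin{equation}
U=\big[(p-1)\Pi_A+(q-1)\Pi_B\big]Y .
\label{U}
\end{equation}

\emph{The rate of change.} Keeping $\phi$ as the trial vector at slightly later
times shows that the upper right derivative of $V_k(\psi(t))$ is at most $-2D$,
where
\begin{equation}
D=\mathrm{Re}\ip{r}{iH_{nh}r}+\mathrm{Re}\ip{r}{iH_{nh}\J\phi}.
\end{equation}
Only the decay terms contribute to the first part. Since $\J$ is a contraction,
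\begin{equation}
\mathrm{Re}\ip{r}{iH_{nh}r}=\|\mathbf a\,r\|^2+\sum_j\ip{r}{\Gamma_jr}
\geq\|Y\|^2+\sum_j\ip{R}{\Gamma_jR}.
\end{equation}
For the second part, Eqs.~(\ref{J}) give
\begin{equation}
\ip{r}{iH_{nh}\J\phi}=\ip YU+\sum_j\Big[i\ip{R}{\tilde h_j\phi}+\ip{R}{\Gamma_j\phi}
+i\sqrt{C_j}\big(\ip{Y}{\mathbf L_j\phi}+\ip{\mathbf L_jR}{U}\big)\Big],
\end{equation}
where $\tilde h_j=h_j+\sum_{m,n}\Delta_{mn}b_{jm}^\dagger b_{jn}$ acts on one side.
The number $\ip{R}{\tilde h_j\phi}=\xi\ip{\phi}{\tilde h_j\phi}$ is real, so all
laser fields and detunings drop out of $D$. Similarly $\ip{Z}{\Gamma_j\phi}=0$, so
\begin{equation}
\ip{R}{\Gamma_jR}+\mathrm{Re}\ip{R}{\Gamma_j\phi}
=\xi(1+\xi)\ip{\phi}{\Gamma_j\phi}+\ip{Z}{\Gamma_jZ}
\geq\xi(1+\xi)\|\mathbf L_j\phi\|^2+\|\mathbf L_jZ\|^2 .
\end{equation}
Collecting terms, we obtain
\begin{align}
D\geq{}&\|Y\|^2+\mathrm{Re}\ip YU+\sum_j\Big[\xi(1+\xi)\|\mathbf L_j\phi\|^2+\|\mathbf L_jZ\|^2\nonumber\\
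&\qquad-\sqrt{C_j}\,\mathrm{Im}\big(\ip{Y}{\mathbf L_j\phi}+\xi\ip{\mathbf L_j\phi}{U}
+\ip{\mathbf L_jZ}{U}\big)\Big].
\label{D}
\end{align}

The commuting projectors $\Pi_A$, $\Pi_B$ split the space into four orthogonal
sectors. In a given sector, let $y$, $u_j$ and $v_j$ be the components of $Y$,
$\mathbf L_j\phi$ and $\mathbf L_jZ$. By Eq.~(\ref{U}), the component of $U$ is
$\theta y$ for a number $\theta$. The sector contributes to Eq.~(\ref{D}) the amount
\begin{equation}
(1+\theta)\|y\|^2+\sum_j\Big[\xi(1+\xi)\|u_j\|^2+\|v_j\|^2
-\sqrt{C_j}\,\mathrm{Im}\big((1-\xi\theta)\ip{y}{u_j}+\theta\ip{v_j}{y}\big)\Big].
\end{equation}
Now $\mathbf L_A$ commutes with $\Pi_B$. Hence $u_A$ can be nonzero only where
$\Pi_B=1$, and $v_A$ only where $\Pi_B=0$. The same holds with $A$ and $B$
exchanged. We complete the squares in the components that can be nonzero and use
$(1-\xi\theta)^2/[\xi(1+\xi)]=(pq-1-\theta)^2/(pq)$. The contribution is then at
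least $\Lambda\|y\|^2$, with
\begin{equation}
\Lambda=1+\theta-\sum_{j:\,u_j\ \mathrm{allowed}}\frac{C_j(pq-1-\theta)^2}{4pq}
-\sum_{j:\,v_j\ \mathrm{allowed}}\frac{C_j\theta^2}{4}.
\end{equation}
The four cases are
\begin{equation}
\begin{array}{c|c|c|l}
(\Pi_A,\Pi_B)&\theta&\text{allowed}&\Lambda\\ \hline
(0,0)&0&v_A,\ v_B&1\\
(0,1)&q-1&u_A,\ v_B&q(1-w_A-w_B)\\
(1,0)&p-1&u_B,\ v_A&p(1-w_A-w_B)\\
(1,1)&p+q-2&u_A,\ u_B&p+q-1-w_A(q-1)^2/q-w_B(p-1)^2/p
\end{array}
\end{equation}
By Eq.~(\ref{w}) the second and third values are zero. The last is positive,
because $(q-1)^2/q$ and $(p-1)^2/p$ are both smaller than $p+q-1$. Hence $D\geq0$.
A continuous function whose upper right derivative is nowhere positive is
nonincreasing, so $V_k(\psi(t))$ does not increase.

\emph{The bounds.} Combining this with Eq.~(\ref{meas}) and the equality case of
Eq.~(\ref{vac}), every protocol satisfies
\begin{equation}
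\sum_sV_k(\psi_s)\leq1-(1-\eta)S_k(\chi).
\label{main}
\end{equation}
By Eq.~(\ref{vac}), the successful records contribute at least
$P[1-(1-\eta)S_k(\Phi)]$ to the left-hand side. This proves Eq.~(\ref{conv}). For a
product $\ket\chi$ the minimum is attained at $k=1$, which gives the first of
Eqs.~(\ref{gen}).

For the fidelity, let $\phi$ be a minimizer of $V_1(\psi_s)$. Its zero-photon
component is a product vector, so $|\ip{\Phi,0}{\J\phi}|\leq\sqrt{\mu_1}\|\phi\|$.
The Cauchy--Schwarz inequality gives
\begin{equation}
|\ip{\Phi,0}{\psi_s}|^2\leq\big(\|\psi_s-\J\phi\|+\sqrt{\mu_1}\|\phi\|\big)^2
\leq(1+\mu_1/\xi)\,V_1(\psi_s).
\end{equation}
Summing over $s$ and using Eq.~(\ref{main}), we find
$F\leq(1+\mu_1/\xi)\eta=\eta+(1-\eta)\mu_1$. This completes the proof of the
theorem.

The same constants limit a complete transfer in the model (\ref{Hnh}). We use a
quadratic function of the kind familiar from relaxation-optimized control
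\cite{khaneja,yuan},
\begin{equation}
Q=\eta\big(|c_1|^2+|c_2|^2\big)+|c_3|^2/q+|c_4|^2+|c_5|^2 .
\end{equation}
The laser terms conserve $Q$, whatever their amplitudes and phases. Completing the
squares in $|c_2|$ and $|c_4|$ gives
$\dot Q\leq-(2\kappa/q)(1-w_A-w_B)|c_3|^2=0$. Starting from $\ket1$, we therefore
have $|c_5|^2\leq\eta$ at all times, as claimed in Sec.~III.

For $C_A=C_B=C$, Eq.~(\ref{eta}) reads
$\eta=\exp[-4\,\mathrm{arsinh}(1/\sqrt{2C})]$. This exceeds the weak-driving
adiabatic value of Ref.~\cite{goto08} at every $C$, and agrees with it to leading
order at large $C$. For $C_B\to\infty$ it tends to
$(\sqrt{1+C_A}-1)/(\sqrt{1+C_A}+1)$, the photon-source limit of Ref.~\cite{goto19}.

\section{Conclusion}

We have found the exact optimum of cavity-mediated entanglement generation without
quantum jumps, for every pure target and all cooperativities. In the bi-mode
cavity, the closed-form pulses (\ref{pulses}) prepare the two-qutrit state with a
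probability that approaches $3\eta/(2+\eta)$. No additional levels, modes or
photons, no choice of detunings, and no feedback from measurements on the atoms can
exceed this value at the same cooperativities. With storage levels, successive
passages reach the optimum in any dimension and for any conversion between pure
states.

The theorem does not limit the final fidelity of schemes that use or repair jumps
\cite{sm,kastoryano,shao}. It does limit how rarely they can scatter light. The
trajectories with a jump contribute at most their total probability to the
fidelity. A protocol of the form (\ref{Hgen}) that starts from a product state and
reaches $\ket{\Phi,0}$ with fidelity $\mathcal F$ under the full master equation
must therefore undergo a jump with probability at least $\mathcal F-F_{\max}$. We
have treated ground-state operations as ideal and have neglected dephasing and
atomic motion. The exact optimum at a fixed finite duration remains open.

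\begin{thebibliography}{99}
\bibitem{bennett} C. H. Bennett \textit{et al.}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{erhard} M. Erhard, M. Krenn, and A. Zeilinger, Nat. Rev. Phys. \textbf{2}, 365 (2020).
\bibitem{pellizzari} T. Pellizzari, S. A. Gardiner, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{75}, 3788 (1995).
\bibitem{rmp} N. V. Vitanov, A. A. Rangelov, B. W. Shore, and K. Bergmann, Rev. Mod. Phys. \textbf{89}, 015006 (2017).
\bibitem{fstirap} N. V. Vitanov, K.-A. Suominen, and B. W. Shore, J. Phys. B \textbf{32}, 4535 (1999).
\bibitem{chen} L.-B. Chen, P. Shi, Y.-J. Gu, L. Xie, and L.-Z. Ma, arXiv:0904.4564.
\bibitem{shi} P. Shi, L.-B. Chen, W.-D. Li, C.-N. Ren, C.-H. Zheng, and Y.-J. Gu, arXiv:1209.5493.
\bibitem{lu} M. Lu, Y. Xia, L.-T. Shen, J. Song, and N. B. An, arXiv:1310.5323.
\bibitem{peng} R. Peng, Y. Zheng, S.-W. Liu, X.-P. Li, J.-L. Wu, and X. Ji, arXiv:1612.08779.
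\bibitem{sm} A. S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).
\bibitem{goto08} H. Goto and K. Ichimura, Phys. Rev. A \textbf{77}, 013816 (2008).
\bibitem{suenaga} A. Suenaga, T. Utsugi, R. Asaoka, Y. Tokunaga, R. Kanamoto, and T. Aoki, arXiv:2401.00384.
\bibitem{wang} Y.-D. Wang, X.-B. Yan, and S. Chesi, arXiv:1603.01701.
\bibitem{goto19} H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A \textbf{99}, 053843 (2019).
\bibitem{budget} A. Nadarloo and M. Gholami Ahangaran, arXiv:2612.01536.
\bibitem{wesenberg} J. H. Wesenberg, K. M{\o}lmer, L. Rippe, and S. Kr\"oll, Phys. Rev. A \textbf{75}, 012304 (2007).
\bibitem{doultsinos} G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.
\bibitem{norrell} S. A. Norrell, Y. Shen, M. Saffman, and M. Otten, arXiv:2605.19245.
\bibitem{kastoryano} M. J. Kastoryano, F. Reiter, and A. S. S{\o}rensen, Phys. Rev. Lett. \textbf{106}, 090502 (2011).
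\bibitem{shao} X.-Q. Shao, T.-Y. Zheng, C. H. Oh, and S. Zhang, arXiv:1312.0188.
\bibitem{plenio} M. B. Plenio and P. L. Knight, Rev. Mod. Phys. \textbf{70}, 101 (1998).
\bibitem{vidal} G. Vidal, Phys. Rev. Lett. \textbf{83}, 1046 (1999).
\bibitem{vasilev} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. \textbf{12}, 063024 (2010).
\bibitem{gorshkov} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033804 (2007).
\bibitem{zheng} Y. Zheng, H. Sharma, and J. Borregaard, PRX Quantum \textbf{3}, 040319 (2022).
\bibitem{nielsen} M. A. Nielsen, Phys. Rev. Lett. \textbf{83}, 436 (1999).
\bibitem{khaneja} N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn. Reson. \textbf{162}, 311 (2003).
\bibitem{yuan} H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, arXiv:1004.4050.
\end{thebibliography}

\end{document}
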